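\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{thma}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of holomorphic factorization]
{A short proof of holomorphic factorization \\ of mappings into $\SL_n(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \textsc{Ivarsson} and
\textsc{Kutzschebauch} that every null-homotopic holomorphic mapping from a
finite dimensional reduced Stein space into $\SL_n(\C)$ is a finite product of
holomorphic unitriangular matrices. The Oka principle is used only to make one
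matrix entry nowhere zero. This is an open condition, and it has a global
dominating spray given by an explicit formula.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Gaussian elimination writes a complex matrix of determinant one as a product of
unitriangular matrices, that is, of upper or lower triangular matrices with
ones on the diagonal. If the matrix depends on a parameter, the pivots may
acquire zeros, and it is no longer clear that the factors can be chosen to
depend on the parameter in the same way. There is also a topological
obstruction. The two unitriangular groups are contractible, so a mapping that
factors continuously must be null-homotopic, i.e., homotopic to the constant
mapping whose value is the identity matrix.

For polynomial mappings on $\C^m$ the answer depends on the size $n$ of the
matrix. \textsc{Cohn} \cite{Cohn} gave a counterexample with $n=m=2$, while
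\textsc{Suslin} \cite{Suslin} showed that a factorization always exists when
$n\ge 3$. For continuous mappings on finite dimensional normal spaces,
\textsc{Vaserstein} \cite{Vaserstein}, following joint work with
\textsc{Thurston} \cite{TV}, showed that there is no obstruction besides the
topological one. \textsc{Gromov} \cite[3.5.G]{Gromov} raised the question for
holomorphic mappings on $\C^m$ and named it the \textsc{Vaserstein} problem. It
was settled by \textsc{Ivarsson} and \textsc{Kutzschebauch} \cite{IK} in the
following form.

\begin{thma}[see Theorem \ref{t:main}]
Every null-homotopic holomorphic mapping from a finite dimensional reduced
Stein space into $\SL_n(\C)$ is a finite product of holomorphic mappings into
the groups of lower and upper unitriangular matrices.
\end{thma}

The proof in \cite{IK} constructs a holomorphic product of unitriangular
matrices having the same last row as the given mapping. This is a system of $n$
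equations, and most of that paper is spent on its geometry. One has to find the
critical set of the map sending the factors to the last row of their product,
and check surjectivity off that set. One then stratifies the target, eliminates
variables over each stratum until a single equation is left, and constructs
sprays on the resulting hypersurfaces. To our knowledge the later treatments
all keep this scheme; see the survey \cite{HK}. This includes the proofs for
the symplectic groups in \cite{IKL,Schott} and their recent simplification by
\textsc{Huang}, \textsc{Kutzschebauch} and \textsc{Tran} \cite{HKT}.

The point of the present note is that no equation needs to be solved. A step of
Gaussian elimination only requires a pivot without zeros. So we multiply the
given mapping by unitriangular matrices with unknown entries $z_1,\dots,z_N$
and ask that the upper left entry $P(x,z)$ of the product be nonzero. The set
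$\{P\neq0\}$ is open in $X\times\C^N$, so its projection to the Stein space $X$
is automatically a submersion. The function $P$ is affine in each $z_j$, so the
vector fields
\[
P\,\frac{\partial}{\partial z_1},\ \dots,\ P\,\frac{\partial}{\partial z_N}
\]
are complete on this set, and they obviously span the tangent spaces of its
fibers. The critical set, the stratification and the elimination of variables
all disappear.

We rely on two published results, both of which are also used in \cite{IK}.
They are \textsc{Vaserstein's} theorem on continuous mappings and
\textsc{Gromov's} Oka principle, the latter now only for a submersion with a
single global spray. No statement proved in \cite{IK} is used. We do take three
ideas from that paper: to deform a continuous factorization by the Oka
principle, to carry the null-homotopy along in an induction on $n$, and to
exploit that the entries of a product are affine in each variable. Vector
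fields like those above have also been used before. \textsc{Xie}
\cite[Section 6]{Xie} builds sprays on complements of affine quadrics $\{q=0\}$
from fields $q\,v$, where $v$ is a direction along which $q$ is affine, and
\textsc{Hanysz} \cite{Hanysz} had earlier studied the closely related
complements of graphs of meromorphic functions. Making $a+bz$ invertible by a
choice of $z$ is the basic problem in the theory of stable rank; for its
continuous and Banach algebra versions see \textsc{Corach} and
\textsc{Su\'arez} \cite{CS}. What we believe to be new is the reduction of the
Main Theorem to the open condition $P\ne0$.

In Section \ref{s:overview} the theorem is derived from a proposition and a
lemma. Section \ref{s:sprays} recalls the Oka principle and deduces the
proposition from the existence of a spray. The two computations that remain are
carried out in Sections \ref{s:gauss} and \ref{s:spray}, and in Section
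\ref{s:number} we count the factors.

\section{Statement of the result and overview of the proof}
\label{s:overview}

Complex spaces are reduced and second countable. In particular a complex space
of finite dimension $m$ is metrizable and has covering dimension $2m$. We write
$I_n$ for the identity matrix. Products and inverses of matrix valued mappings
are taken pointwise.

For $Z_k\in\C^{n(n-1)/2}$ let $M_k(Z_k)$ be the unitriangular $n\times n$
matrix whose free entries are the coordinates of $Z_k$. It is taken lower
triangular for odd $k$ and upper triangular for even $k$. Put
\[
\Psi_K(Z)=M_1(Z_1)\cdots M_K(Z_K),\qquad
Z=(Z_1,\dots,Z_K)\in\bigl(\C^{n(n-1)/2}\bigr)^K .
\]
A mapping is called \emph{unitriangular} if its values are all lower
unitriangular or all upper unitriangular. Any finite product of unitriangular
mappings can be brought to the form $\Psi_K\circ G$ by merging neighbours of
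the same type and inserting identity matrices.

The topological input is the following.

\begin{Thm}[\textsc{Vaserstein} {\cite[Theorem 4]{Vaserstein}}]
\label{t:vaserstein}
Given $n$ and $d$, there is a number $K$ with the following property. If $T$ is
a normal topological space of dimension at most $d$, then every null-homotopic
continuous mapping $T\to\SL_n(\C)$ equals $\Psi_K\circ F$ for some continuous
$F\colon T\to(\C^{n(n-1)/2})^K$.
\end{Thm}

In this notation the Main Theorem reads as follows.

\begin{Thm}\label{t:main}
Suppose that $X$ is a finite dimensional reduced Stein space and that
$f\colon X\to\SL_n(\C)$ is holomorphic and null-homotopic. Then, for some $K$,
there are holomorphic mappings $G_1,\dots,G_K\colon X\to\C^{n(n-1)/2}$ with
\[
f(x)=M_1(G_1(x))\cdots M_K(G_K(x)),\qquad x\in X .
\]
\end{Thm}

Since $\SL_n(\C)$ is connected, this contains the answer to \textsc{Gromov's}
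question.

\begin{Cor}
If $X$ is in addition contractible, for instance if $X=\C^m$, then every
holomorphic mapping $X\to\SL_n(\C)$ has such a factorization.
\end{Cor}

Call a function $P(x,z)$ on $X\times\C^N$ \emph{multi-affine} if it is a
polynomial of degree at most one in each $z_j$ when $x$ and the other
coordinates are fixed. The proof of Theorem \ref{t:main} has two ingredients.
The first one produces a pivot.

\begin{Prop}\label{p:pivot}
Let $X$ be a finite dimensional reduced Stein space and let $P$ be a
multi-affine holomorphic function on $X\times\C^N$. Let $F_0\colon X\to\C^N$ be
continuous with $P(x,F_0(x))\neq0$ for all $x\in X$. Then there is a homotopy
$F_t\colon X\to\C^N$, $t\in[0,1]$, from $F_0$ to a holomorphic mapping $F_1$,
such that $P(x,F_t(x))\ne0$ for all $x$ and $t$.
\end{Prop}

The second one is a step of Gaussian elimination. For $n\ge2$ put
\[
\Omega=\{g\in\SL_n(\C): g_{11}\neq0\}.
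\]

\begin{Lem}\label{l:gauss}
There are a holomorphic mapping $h\colon\Omega\to\SL_{n-1}(\C)$ with
$h(I_n)=I_{n-1}$ and holomorphic unitriangular mappings $T_1,\dots,T_4$ on
$\Omega$, with $T_1,T_3$ lower and $T_2,T_4$ upper triangular, such that
\[
g=\begin{pmatrix}1&0\\0&h(g)\end{pmatrix}T_1(g)\,T_2(g)\,T_3(g)\,T_4(g),
\qquad g\in\Omega .
\]
\end{Lem}

\begin{proof}[Proof of Theorem \ref{t:main}]
We argue by induction on $n$, the group $\SL_1(\C)$ being trivial. Let $n\ge2$.
Theorem \ref{t:vaserstein}, applied to the null-homotopic mapping $f^{-1}$,
gives a number $K$ and a continuous $F_0\colon X\to\C^N$, where $N=Kn(n-1)/2$,
with $f(x)\Psi_K(F_0(x))=I_n$. Consider the holomorphic function
\[
P(x,Z)=\bigl(f(x)\Psi_K(Z)\bigr)_{11}
\]
on $X\times\C^N$. Each coordinate of $Z$ occurs in just one entry of just one
factor of $\Psi_K(Z)$, so $P$ is multi-affine. Moreover $P(x,F_0(x))=1$. Take
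the homotopy $F_t$ from Proposition \ref{p:pivot} and set
\[
g_t(x)=f(x)\Psi_K(F_t(x)).
\]
This is a homotopy of mappings $X\to\Omega$ from the constant $g_0=I_n$ to the
holomorphic mapping $g_1$. Therefore $h\circ g_t$ is a homotopy of mappings
$X\to\SL_{n-1}(\C)$ from the constant $I_{n-1}$ to the holomorphic mapping
$h\circ g_1$. By the induction hypothesis $h\circ g_1$ is a finite product of
holomorphic unitriangular mappings, and hence so is the block diagonal mapping
$\diag(1,h\circ g_1)$. By Lemma \ref{l:gauss},
\begin{equation}\label{e:final}
f=\begin{pmatrix}1&0\\0&h\circ g_1\end{pmatrix}
(T_1\circ g_1)\cdots(T_4\circ g_1)\,(\Psi_K\circ F_1)^{-1}.
\end{equation}
The last factor is a product of $K$ holomorphic unitriangular mappings, because
$F_1$ is holomorphic. This completes the induction.
\end{proof}

It remains to prove Proposition \ref{p:pivot} and Lemma \ref{l:gauss}.

\section{Sprays}
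\label{s:sprays}

We need sprays and the Oka principle only for the simplest submersions, namely
the projections $\pi\colon Y\to X$ of open subsets $Y\subset X\times\C^N$. The
tangent space of a fiber of $\pi$ at any point is then $\C^N$.

\begin{Def}
A \emph{dominating spray} on such a set $Y$ is a holomorphic mapping
$s\colon Y\times\C^N\to Y$ such that for every $y\in Y$
\begin{itemize}
\item[(i)] $\pi(s(y,w))=\pi(y)$ for all $w\in\C^N$,
\item[(ii)] $s(y,0)=y$, and
\item[(iii)] the differential of $w\mapsto s(y,w)$ at $w=0$ maps onto the
tangent space of the fiber at $y$.
\end{itemize}
\end{Def}

\begin{Thm}[Oka principle]\label{t:oka}
Let $X$ be a finite dimensional reduced Stein space and let
$Y\subset X\times\C^N$ be an open set with a dominating spray. Then every
continuous section of $\pi\colon Y\to X$ is homotopic, through continuous
sections, to a holomorphic section.
\end{Thm}

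For manifolds $X$ this is a special case of \textsc{Gromov's} theorem
\cite[4.5]{Gromov}, of which \textsc{Forstneri\v c} and \textsc{Prezelj}
\cite{FP} give a detailed proof. For singular $X$ it is a special case of
\textsc{Forstneri\v c} \cite[Theorem 8.3]{Forstneric}, since a global spray
restricts to a spray over every submanifold of $X$.

\begin{Lem}\label{l:spray}
If $P$ is a multi-affine holomorphic function on $X\times\C^N$, then
$Y=\{(x,z)\in X\times\C^N: P(x,z)\neq0\}$ has a dominating spray.
\end{Lem}

The proof is given in Section \ref{s:spray}.

\begin{proof}[Proof of Proposition \ref{p:pivot}]
The sections of $Y=\{P\ne0\}\to X$ are exactly the mappings
$x\mapsto(x,F(x))$ with $P(x,F(x))\neq0$ for all $x$. By Lemma \ref{l:spray} we
may apply Theorem \ref{t:oka} to the section given by $F_0$.
\end{proof}

\begin{Rem}
Although we do not need this, the manifold case of Theorem \ref{t:oka} already
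suffices for Theorem \ref{t:main} in full. Indeed, it gives Theorem
\ref{t:main} for Stein manifolds. For a general $X$ of dimension $m$, choose a
proper injective holomorphic mapping $\iota\colon X\to\C^{2m+1}$
\cite{Narasimhan}. Then $j=(f,\iota)$ is a homeomorphism onto a closed analytic
subset $X'$ of the Stein manifold $\SL_n(\C)\times\C^{2m+1}$. The projection
$\rho$ to the first factor is null-homotopic on $X'$. Since $\SL_n(\C)$ is an
absolute neighborhood retract, $\rho$ is null-homotopic on a neighborhood $W$
of $X'$, and $W$ can be chosen Stein by \cite{Siu}. A factorization of
$\rho|_W$ pulls back under $j$ to a factorization of $f$.
\end{Rem}

\section{Proof of Lemma \ref{l:gauss}}
\label{s:gauss}

The two identities below are classical. They are the Schur complement formula
and a form of \textsc{Whitehead's} lemma.

\begin{proof}[Proof of Lemma \ref{l:gauss}]
Write $g\in\Omega$ in blocks as
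$g=\left(\begin{smallmatrix}p&r\\c&A\end{smallmatrix}\right)$, where
$p=g_{11}\ne0$, $r$ is a row and $c$ is a column. Let
$\Delta=\diag(p,1,\dots,1)$, of size $n-1$, and define
\[
h=h(g)=(A-p^{-1}cr)\,\Delta .
\]
Then $h$ is holomorphic on $\Omega$ and $h(I_n)=I_{n-1}$. Multiplying out shows
that
\begin{equation}\label{e:schur}
g=\begin{pmatrix}1&0\\p^{-1}c&h\end{pmatrix}
\begin{pmatrix}p&0\\0&\Delta^{-1}\end{pmatrix}
\begin{pmatrix}1&p^{-1}r\\0&I_{n-1}\end{pmatrix}.
\end{equation}
Taking determinants we get $\det h=1$. The first factor in \eqref{e:schur}
equals
\[
\begin{pmatrix}1&0\\0&h\end{pmatrix}
\begin{pmatrix}1&0\\p^{-1}h^{-1}c&I_{n-1}\end{pmatrix}.
\]
The second one is $\diag(p,p^{-1},1,\dots,1)$, and in its upper left corner we
use
\[
\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\p^{-1}-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\p-1&1\end{pmatrix}
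\begin{pmatrix}1&-p^{-1}\\0&1\end{pmatrix}.
\]
Thus $g$ is $\diag(1,h)$ times six unitriangular matrices, which are
holomorphic in $g$ and of the types lower, lower, upper, lower, upper, upper.
Merging the first two and the last two gives $T_1,\dots,T_4$.
\end{proof}

\section{Proof of Lemma \ref{l:spray}}
\label{s:spray}

Following \textsc{Gromov} \cite{Gromov}, we obtain the spray by composing the
flows of complete vector fields. The fields are $P\,\partial/\partial z_j$, and
their flows can be written down.

\begin{proof}[Proof of Lemma \ref{l:spray}]
Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, and put
$b_j(x,z)=P(x,z+e_j)-P(x,z)$. This function is holomorphic, and since $P$ is
affine in $z_j$,
\begin{equation}\label{e:affine}
P(x,z+\tau e_j)=P(x,z)+\tau\,b_j(x,z),\qquad \tau\in\C .
\end{equation}
Let $\varphi$ be the entire function with $u\varphi(u)=e^u-1$, so that
$\varphi(0)=1$. For $t\in\C$ define
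\[
\sigma_j^t(x,z)=\Bigl(x,\ z+t\,\varphi\bigl(t\,b_j(x,z)\bigr)\,P(x,z)\,e_j\Bigr).
\]
This is holomorphic in $(x,z,t)$, it leaves $x$ unchanged, and $\sigma_j^0$ is
the identity. By \eqref{e:affine},
\[
P\circ\sigma_j^t=P\cdot\bigl(1+t\,b_j\,\varphi(t\,b_j)\bigr)=e^{t\,b_j}P ,
\]
so $\sigma_j^t$ maps $Y$ into $Y$. Hence
\[
s(y,w)=\sigma_1^{w_1}\circ\dots\circ\sigma_N^{w_N}(y)
\]
is a holomorphic mapping $Y\times\C^N\to Y$ satisfying (i) and (ii). Finally
$s(y,te_j)=\sigma_j^t(y)$, whose derivative at $t=0$ is $P(y)e_j$. The
differential in (iii) is therefore multiplication by the nonzero number $P(y)$.
\end{proof}

The proof of Theorem \ref{t:main} is now complete.

\section{On the number of factors}
\label{s:number}

The argument also recovers the uniform bound of \cite{IK}. Let
$K_{\mathcal C}(m,n)$ be the least $K$ such that every null-homotopic
continuous mapping into $\SL_n(\C)$ from a reduced Stein space of dimension at
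most $m$ equals $\Psi_K\circ F$ with $F$ continuous. It is finite by Theorem
\ref{t:vaserstein}. Define $K_{\mathcal O}(m,n)$ in the same way with
holomorphic mappings, and set $K_{\mathcal O}(m,1)=0$.

\begin{Thm}
For $n\ge2$ we have
\[
K_{\mathcal O}(m,n)\le K_{\mathcal O}(m,n-1)+K_{\mathcal C}(m,n)+4 .
\]
In particular, the number of factors in Theorem \ref{t:main} can be bounded in
terms of $n$ and $\dim X$ alone.
\end{Thm}

\begin{proof}
In the proof of Theorem \ref{t:main} take $K=K_{\mathcal C}(m,n)$. Then
\eqref{e:final} expresses $f$ as a product of
$L=K_{\mathcal O}(m,n-1)+4+K$ holomorphic unitriangular mappings, the first of
which is lower triangular. After merging neighbours of the same type and
appending identity matrices, this product has the form $\Psi_L\circ G$ with $G$
holomorphic.
\end{proof}

For $n=2$ this is the estimate $K_{\mathcal O}(m,2)\le K_{\mathcal C}(m,2)+4$
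noted in the 2008 preprint version of \cite{IK}. We have not tried to optimize
the count; sharper results for $n=2$ can be found in \cite{IKnumber}.

\end{document}
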